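\documentclass[aps,pre,amsmath,amssymb,amsfonts,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Provable Generation of Rogue Waves of Every Order\\ from Ground States of Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rogue waves of every order can be generated, to any prescribed accuracy, by quenching the interactions of a Bose-Einstein condensate that starts in its ground state. The trap needs only one additional shallow well, which we give in closed form. On a uniform one-dimensional background, we prove that the wavefunction converges to the rogue wave of order $k$ in amplitude and phase, on the whole line, and throughout its growth and decay. At any fixed focusing time, its core approaches the rogue wave of infinite order with relative error $O(k^{-2})$. We then prove that every order can also be reached in harmonically trapped clouds in one, two and three dimensions, including under weak three-body losses. The earlier evidence for the quench protocol was numerical, local, and restricted to $k\le4$.
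\end{abstract}

\maketitle

{\it Introduction.} Rogue waves are now produced on demand in several media governed by the focusing nonlinear Schr\"odinger (NLS) equation. The Peregrine soliton~\cite{peregrine} is the first member of a hierarchy of high-order rogue waves (HORWs) $\psi_k$, whose peaks are $2k+1$ times the background. Water tanks have reached $k=5$~\cite{tank}, using wave makers that control both amplitude and phase. In atomic Bose-Einstein condensates (BECs), the case $k=1$ has been observed, with a weak potential well as the seed~\cite{engels}.

The mathematical structure of the hierarchy is well understood. HORWs are degenerate limits of multi-breather solutions, including those with commensurate frequencies~\cite{kedziora,he}. They also have a Riemann-Hilbert description~\cite{robust,blm,farfield}, which shows that their cores tend, as $k\to\infty$, to the infinite-order rogue wave found by Suleimanov~\cite{suleimanov}.

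For a BEC, the natural starting point is a ground state. Adriazola and Kevrekidis~\cite{ak} proposed to prepare the ground state of a repulsive gas in a parabolic trap, and then to release it while making the interactions attractive. By numerical optimization they matched the modulus of $\psi_k$ near the center, at the instant of focusing, for $k\le4$. They reported similar behavior for $k\le3$ in two dimensions and for $k=2$ in three; see also the review~\cite{review}.

Later work has centered on synchronized solitons on a vanishing background. Buckingham, Jenkins and Miller~\cite{bjm} replaced the semicircular profile by a reflectionless soliton ensemble, and proved that its focus tends to the infinite-order wave. The mechanism is a ladder of equally spaced frequencies with alternating initial signs, as emphasized in the lattice version~\cite{al}. Multisolitons of maximal amplitude were analyzed in~\cite{girotti,gkogkou}, and phase matching of the discrete spectrum was proposed for BECs in~\cite{zhang}. To our knowledge, no ground state has been shown to produce a given $\psi_k$ with $k\ge2$ to arbitrary accuracy.

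Our aim is to do this for every $k$. The obstacle is that a ground state has a flat phase and no nodes, so one cannot simply start from an early snapshot of $\psi_k$. We borrow the frequency ladder of~\cite{bjm,al} and apply it to Kuznetsov-Ma breathers~\cite{km} on a nonzero background, which are known to be present in localized perturbations of a plane wave~\cite{gelash}. The key new fact is that, half a period before it focuses, the resulting solution is {\it real and strictly positive}. It is therefore the ground state of an explicit trap. We then prove error bounds on the whole line, bounds that are uniform in $k$, and an extension to finite clouds in up to three dimensions. All results are analytical, and the proofs are in the Appendices.

{\it Theoretical Analysis of Synchronized Breathers.} We choose units in which the background density and the attractive coupling equal one, so that the dynamics after the quench obeys
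\begin{equation}\label{nls}
i\partial_t\psi=-\tfrac12\partial_x^2\psi-|\psi|^2\psi .
\end{equation}
Given $1<\eta_1<\dots<\eta_k$, set
\[
\kappa_j=\sqrt{\eta_j^2-1},\qquad \theta_j=\kappa_j(x+i\eta_jt),\qquad
F_j=\frac{1+\eta_j}{\kappa_j}\sinh\theta_j,\qquad G_j=\cosh\theta_j ,
\]
and form the $k\times k$ matrices
\[
K_{pq}=\frac{2(F_pF_q^*+G_pG_q^*)}{\eta_p+\eta_q},\qquad H_{pq}=2(G_p+F_p)(G_q^*-F_q^*).
\]
The standard $k$-fold Darboux transformation~\cite{matveev,he} shows that $e^{it}u$ solves Equation~\eqref{nls}, where
\begin{equation}\label{u}
u(x,t)=(-1)^k\,\frac{\det(K+H)}{\det K}.
\end{equation}
This is a superposition of $k$ Kuznetsov-Ma breathers with frequencies $2\eta_j\kappa_j$. Take divided differences of the rows and columns in the variable $(1-\eta)/2$, and let all $\eta_j\to1$. The entries become Taylor coefficients, and Equation~\eqref{u} becomes the determinant formula for $\psi_k$ used in~\cite{blm,ak}. For instance, $\psi_1=1-4(1+2it)/(1+4x^2+4t^2)$. We normalize the infinite-order wave~\cite{blm} to unit peak:
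\[
\psi_\infty(X,S)=\lim_{k\to\infty}\frac{(-1)^k}{2k+1}\,\psi_k\Big(\frac{X}{2k+1},\frac{S}{(2k+1)^2}\Big).
\]

Now fix $\omega>0$ and choose the breather frequencies to be $\omega,2\omega,\dots,k\omega$. This means
\begin{equation}\label{ladder}
\eta_j^2=\tfrac12\Big(1+\sqrt{1+j^2\omega^2}\Big),
\end{equation}
and we write $T=\pi/\omega$ for half of the common period. Define
\begin{equation}\label{phi}
\varphi=1+2\im\frac{\tau'}{\tau},\qquad
\tau(x)=\sum_{\sigma\in\{\pm1\}^k}\ \prod_{p<q}(\kappa_q-\sigma_p\sigma_q\kappa_p)\,
\exp\sum_{j=1}^k\sigma_j\Big(\kappa_jx+\frac i2\arctan\kappa_j\Big).
\end{equation}
For an arbitrary repulsive coupling $g>0$, the well that we use is
\begin{equation}\label{V}
V(x)=\frac{\varphi''}{2\varphi}-g(\varphi^2-1).
\end{equation}

{\it Exact Results: the One-Dimensional Case.} We first treat a uniform background. The protocol has the same two steps as that of~\cite{ak}.
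\begin{itemize}
\item[Step 1:] Prepare the repulsive gas at chemical potential $\mu=g$ in its ground state in the well $V$. This is the minimizer of
$\mathcal E_0[f]=\int\big[\tfrac12|f'|^2+V|f|^2+\tfrac g2(|f|^2-1)^2\big]dx$, taken to be positive.
\item[Step 2:] At $t=0$, remove the well and make the interactions attractive. Call the resulting solution of Equation~\eqref{nls} $\psi$.
\end{itemize}

\begin{theorem}\label{t1}
Let $k\ge1$, $\omega>0$ and $g>0$, and put $P=1+2\sum_{j=1}^k\eta_j$ and $s=P/(2k+1)$.
\begin{itemize}
\item[(a)] We have $1<\varphi<\eta_k^2$. The well $V$ is smooth, even and exponentially decaying, and $\varphi$ is its unique ground state up to a constant phase. The protocol gives exactly
\[
\psi(x,t)=e^{it}u(x,t-T).
\]
The modulus $|\psi|$ has period $2T$ and attains its maximum $P$ at $(x,t)=(0,T)$.
\item[(b)] As $\omega\to0$ with $k$ and $g$ fixed, uniformly in $x$,
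\begin{equation}\label{pt}
V(x)=-\tfrac g4\,k(k+1)\,\omega^2\sech^2(\omega x/2)+O(\omega^4).
\end{equation}
\item[(c)] There are constants $C_k,\omega_k>0$ such that, for $\omega\le\omega_k$, all $x\in\mathbb R$ and $0\le t\le2T$,
\begin{equation}\label{global}
\big|\psi(x,t)-e^{it}\psi_k(x,t-T)\big|\le C_k\,\omega^2\,(1+|t-T|).
\end{equation}
\item[(d)] For each $\ell>0$ there is a constant $C(\ell)$, independent of $k$ and $\omega$, such that for $|Px|\le\ell$ and $|P^2t|\le\ell$,
\begin{align}
\big|e^{-iT}\psi(x,T+t)-s\,e^{is^2t}\psi_k(sx,s^2t)\big|&\le C(\ell)\,P\min\{k^{-2},k^2\omega^4\},\label{core}\\
\big|(-1)^ke^{-iT}\psi(x,T+t)-P\,\psi_\infty(Px,P^2t)\big|&\le C(\ell)\,P\,k^{-2}.\label{inf}
\end{align}
\end{itemize}
\end{theorem}

Estimate~\eqref{global} compares complex wavefunctions and has no fitted parameter. The error is $O(\omega^2)$ at the focus and $O(\omega)$ over the entire cycle. It covers all side lobes, the phase jumps between them, and the background. The rate at the focus is sharp for this family, since $P-(2k+1)\sim k(k+1)(2k+1)\omega^2/24$.

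Equation~\eqref{pt} explains the design. To leading order the well has the P\"oschl-Teller shape. Its width sets the focusing time, and its depth, quantized as $k(k+1)$, sets the order. The theorem concerns the exact well~\eqref{V}, and we do not claim that the leading term alone suffices.

Parts (a) and (d) do not require a long wait. For example, $k=5$ and $\omega=1$ give $\varphi(0)\approx1.83$ and $P\approx15.3$, so the central density grows about seventyfold by $T=\pi$. The factor $s$ in~\eqref{core} plays the role of the rescaling fitted in~\cite{ak}, and is now explicit. After this rescaling the relative error in the core is at most $C(\ell)\omega^2$ for all orders at once. By~\eqref{inf}, the infinite-order wave is approached at any chosen focusing time.

{\it Trapped and Higher-dimensional Generalizations.} We next consider a finite cloud in $d=1,2$ or $3$ dimensions. Let $\Omega$ and $\Omega_\perp$ be the axial and transverse trap frequencies, and measure $\mathbf y\in\mathbb R^{d-1}$ in transverse oscillator lengths. Put $h=\frac12(-\Delta_{\mathbf y}+|\mathbf y|^2-d+1)$. Let $\phi_\perp$ be its normalized Gaussian ground state, and let $\alpha=\int\phi_\perp^4\,d\mathbf y$. For $d=1$ we set $h=0$ and $\phi_\perp=\alpha=1$.

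Step 1 now prepares the nonnegative minimizer $\Phi_d$ of the full Gross-Pitaevskii functional
\begin{equation}\label{Ed}
\mathcal E_d[\Phi]=\int\Big[\tfrac12|\partial_x\Phi|^2+\Omega_\perp\Phi^*h\Phi+\big(\tfrac12\Omega^2x^2+V(x)-g\big)|\Phi|^2+\frac g{2\alpha}|\Phi|^4\Big]dx\,d\mathbf y .
\end{equation}
In Step 2 the axial potentials are removed and the transverse one is kept. Allowing three-body losses of strength $K_3\ge0$, the evolution is
\begin{equation}\label{gpe}
i\partial_t\Psi=-\tfrac12\partial_x^2\Psi+\Omega_\perp h\Psi-\alpha^{-1}|\Psi|^2\Psi-iK_3|\Psi|^4\Psi,\qquad \Psi|_{t=0}=\Phi_d .
\end{equation}

\begin{theorem}\label{t2}
Fix $d\in\{1,2,3\}$, $k\ge1$ and $\omega,g,\ell,\epsilon>0$. Let $\Omega>0$ be sufficiently small. Then, for all sufficiently large $\Omega_\perp$ and sufficiently small $K_3$, the solution of Equation~\eqref{gpe} exists without collapse on $[0,2T]$, and
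\[
\big|\Psi(x,\mathbf y,t)-e^{it}u(x,t-T)\phi_\perp(\mathbf y)\big|\le\epsilon
\]
for $|x|\le\ell$, all $\mathbf y$ and $0\le t\le2T$. In particular, if $\omega$ is first chosen small enough, the same statement holds with $\psi_k$ in place of $u$.
\end{theorem}

Thus every order is accessible in each of the three dimensions, and so is the infinite-order core, by~\eqref{inf}. The trap differs from the parabolic one of~\cite{ak} only by $V$, whose depth relative to the chemical potential is $O(\omega^2)$. The focusing mechanism is different, however. It is triggered by the well, and it occurs before the cloud as a whole contracts.

{\it Conclusions and Future Challenges.} We have proved that a ground state followed by a single interaction quench can produce the entire hierarchy of fundamental rogue waves. The trap, the focusing time and the peak height are explicit, and the error can be made as small as desired.

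Several questions remain. Our results are within mean-field theory, and we have not computed the constants in Theorem~\ref{t1} or the thresholds in Theorem~\ref{t2}. Modulational instability amplifies perturbations of the background as fast as $e^t$. The tolerance to noise should therefore shrink rapidly as $T$ grows, and the moderate values of $\omega$ covered by parts (a) and (d) are the natural experimental target. It would be useful to find the best $\omega$ for a given level of quantum noise and trap error. We also leave open whether the bare parabolic trap reaches arbitrarily high orders.

\appendix

\section{The Ground State and Its Trap}\label{A}

Here we prove parts (a) and (b) of Theorem~\ref{t1}. The Pauli matrices are $\sigma_x,\sigma_y,\sigma_z$.

{\it Darboux transformation.} For a solution $e^{it}Q$ of Equation~\eqref{nls}, the spatial Lax equation at spectral parameter $\lambda=i\eta$ is
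\[
\partial_xv=\begin{pmatrix}\eta&Q\\-Q^*&-\eta\end{pmatrix}v .
\]
For $Q=1$ the time equation is $\partial_tv=i\eta\,\partial_xv$, and $v_j=(G_j+F_j,\,G_j-F_j)^{\mathsf T}$ solves both equations at $\eta=\eta_j$. The Darboux matrix is
\[
D(\eta)=\Big(I-\frac{2\eta_k\Pi_k}{\eta+\eta_k}\Big)\cdots\Big(I-\frac{2\eta_1\Pi_1}{\eta+\eta_1}\Big),\qquad
\det D=\prod_{j=1}^k\frac{\eta-\eta_j}{\eta+\eta_j}.
\]
Here $\Pi_j$ is the orthogonal projector onto the image of $v_j$ under the first $j-1$ factors evaluated at $\eta_j$, so that $D(\eta_j)v_j=0$. The matrix $D$ maps solutions of the Lax pair with potential $1$ to solutions with potential~\cite{matveev,he}
\begin{equation}\label{Q}
Q=1+4\sum_j\eta_j(\Pi_j)_{12}=1+2(G-F)^\dagger K^{-1}(G+F)=(-1)^ku .
\end{equation}
Multiplying any $v_j$ by a nonzero scalar changes nothing.

Since $|(\Pi_j)_{12}|\le\frac12$, we have $|u|\le P$. At the origin every $\Pi_j$ equals $(I+\sigma_x)/2$, so equality holds there. This is the known peak-height formula~\cite{chin}. By~\eqref{ladder}, $\theta_j=\kappa_jx+ij\omega t/2$. A shift of $t$ by $2T$ multiplies $v_j$ by $(-1)^j$, so $u$ is $2T$-periodic. The reflection $x\to-x$ transposes $K$ and $H$, so $u$ is even in $x$.

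{\it The profile at $t=-T$.} At this time the vector $i^jv_j=(a_j,b_j)^{\mathsf T}$ is real. Hence $Q$ is real, and so is $D(\eta)$ for real $\eta$. The identity $\cosh^2\theta_j-\sinh^2\theta_j=1$ gives
\begin{equation}\label{sign}
a_j^2+b_j^2+2\eta_ja_jb_j=2(-1)^j(1+\eta_j).
\end{equation}

For a real potential and a real solution $(a,b)^{\mathsf T}$, the function $\chi=a+ib$ obeys $\chi'=\eta\chi^*-iQ\chi$. Apply one Darboux step with seed $\chi_1$, followed by the symmetry $(Q,b)\to(-Q,-b)$. Up to a real constant factor in $\chi$, the result is
\[
Q\mapsto-Q-\frac{4\eta_1a_1b_1}{|\chi_1|^2}=Q+2\im\frac{\chi_1'}{\chi_1},\qquad
\chi\mapsto\eta\chi^*-\eta_1\frac{\chi_1^*}{\chi_1}\chi=\chi'-\frac{\chi_1'}{\chi_1}\chi .
\]
This is Crum's iteration~\cite{crum}, in which the product of the successive seeds is the Wronskian $W=W[\chi_1,\dots,\chi_k]$. Each seed is a nontrivial solution of a first-order linear system, so $W$ never vanishes. Therefore $u(x,-T)=1+2\im(W'/W)$.

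Because $\tan(\frac12\arctan\kappa_j)=\kappa_j/(1+\eta_j)$, the function $\chi_j\propto G_j-iF_j$ is a constant multiple of
\[
\sum_{\sigma_j=\pm1}\sigma_j^{\,j-1}\exp\sigma_j\Big(\kappa_jx+\frac i2\arctan\kappa_j\Big).
\]
Expanding $W$ into Vandermonde determinants gives $W\propto\tau$. Hence $u(x,-T)=\varphi(x)$. At $x=0$ we have $v_j\propto(1,(-1)^j)^{\mathsf T}$, which gives the value $\varphi(0)=(-1)^k[1+2\sum_j(-1)^j\eta_j]$ used in the main text.

{\it Decay.} Divide each $v_j$ by $e^{\theta_j}$. Then $K$ and $H$ become polynomials in $E_j=e^{-2\theta_j}$ and $E_j^*$. The matrix $K$ is the entrywise product of a positive definite Cauchy matrix and a Gram matrix with positive diagonal. It is thus positive definite, including at $E=0$. So $u$ converges exponentially as $x\to\infty$, with all derivatives and uniformly in $t$, to a constant independent of $t$. This constant is $1$, because $\tau'/\tau$ tends to the real number $\sum_j\kappa_j$.

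{\it Positivity.} We derive a trace formula, in the spirit of those for Schr\"odinger operators~\cite{dt}. Fix $x$, take $t=-T$, and consider the rational function
\[
r(\eta)=(-1)^k\,\frac{\tr\big[D(\eta)(I-\eta\sigma_x)D(\eta)^{\mathsf T}\big]}{2\det D(\eta)} .
\]
It has the following properties.
\begin{enumerate}
\item It is even. Indeed, $D(-\eta)=(D(\eta)^{\mathsf T})^{-1}=\sigma_yD(\eta)\sigma_y/\det D(\eta)$, and $\sigma_y\sigma_x\sigma_y=-\sigma_x$.
\item $r(\infty)=\varphi(x)$. This follows from $D=I-2\eta^{-1}\sum_j\eta_j\Pi_j+O(\eta^{-2})$ and Equation~\eqref{Q}.
\item $r(0)=1$, since $D(0)$ is orthogonal with determinant $(-1)^k$.
\item $r(1)>0$, since $I-\sigma_x$ is nonzero and positive semidefinite, and $(-1)^k\det D(1)>0$.
\item Its only poles are simple ones at $\pm\eta_j$, and the residue at $\eta_j$ is positive.
\end{enumerate}
To see the last property, note that $D(\eta_j)$ has rank one and annihilates $v_j$. It therefore equals $y_j\,(b_j,-a_j)$ for a real column $y_j\ne0$. By~\eqref{sign}, the trace at $\eta_j$ is $2(-1)^j(1+\eta_j)|y_j|^2$. The derivative of $\det D$ at $\eta_j$ has sign $(-1)^{k-j}$. Together with the prefactor $(-1)^k$, the signs cancel.

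Properties 1, 2 and 5 give
\[
r(\eta)=\varphi+\sum_j\frac{n_j\eta_j^2}{\eta^2-\eta_j^2},\qquad n_j>0 .
\]
Property 3 then reads $\varphi-1=\sum_jn_j$, and property 4 reads $\sum_jn_j/\kappa_j^2<1$. Hence $0<\varphi-1<\kappa_k^2=\eta_k^2-1$. In particular $V$ is smooth, even and exponentially decaying.

{\it Minimality.} Following~\cite{lm}, write $f=\varphi A$. An integration by parts using~\eqref{V} gives
\begin{equation}\label{split}
\mathcal E_0[f]-\mathcal E_0[\varphi]=\int\Big[\tfrac12\varphi^2|A'|^2+\tfrac g2\varphi^4(|A|^2-1)^2\Big]dx .
\end{equation}
The right side is nonnegative and vanishes only when $A$ is a constant phase. Uniqueness for Equation~\eqref{nls} in the class $e^{it}(1+H^1)$ then gives $\psi=e^{it}u(x,t-T)$. This proves (a).

{\it Shape of the well.} The ratio $\sinh jz/\sinh z$ is a polynomial of degree $j-1$ in $\cosh z$. It follows that
\begin{equation}\label{wr}
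W[\sinh z,\sinh2z,\dots,\sinh kz]=c\,(\sinh z)^{k(k+1)/2},\qquad c\ne0 .
\end{equation}
Put $y=\omega x/2$ and note that $\kappa_j=j\omega/2+O(\omega^3)$. Up to a constant factor,
\[
\tau=\sum_\sigma w_\sigma e^{m_\sigma y+i\gamma_\sigma},\qquad m_\sigma=\frac2\omega\sum_j\sigma_j\kappa_j,\qquad \gamma_\sigma=\frac{\omega}{4}m_\sigma+O(\omega^3).
\]
Both $m_\sigma$ and the weights $w_\sigma$ are within $O(\omega^2)$ of their limits, and the limiting weights are positive.

Let $\langle\cdot\rangle$ denote the average with probabilities proportional to $w_\sigma e^{m_\sigma y}$. Then $\varphi-1=\omega\im(\langle me^{i\gamma}\rangle/\langle e^{i\gamma}\rangle)$. This is odd in $\gamma$, so
\[
\varphi-1=\tfrac14\omega^2\big(\langle m^2\rangle-\langle m\rangle^2\big)+O(\omega^4).
\]
The $y$-derivatives of the probabilities are bounded, so also $\varphi''=O(\omega^4)$.

Relative to the dominant term, every other term of the sum decays at least like $e^{-|y|}$. The probabilities are therefore within $O(\omega^2)$ of their limits, uniformly in $y$. By~\eqref{wr} with $z=y+i\pi/2$, the limiting sum is a multiple of $(\cosh y)^{k(k+1)/2}$. The limiting variance is the second derivative of its logarithm, namely $\frac12k(k+1)\sech^2y$. Substitution into~\eqref{V} proves (b).

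\section{Convergence on the Whole Line}\label{B}

To prove (c), we show that $|u-\psi_k|\le C\omega^2(1+|t|)$ for $x\ge0$ and $|t|\le T$. Constants in this Appendix depend only on $k$.

We first write $K$ as a Gram matrix, much as is done for rational solutions in~\cite{oy}. Let $\nu_j=\kappa_j/(1+\eta_j)$, which equals $j\omega/4+O(\omega^3)$. Let $\mathcal C$ be the $k\times\infty$ matrix with columns $c_0,c_1,\dots$, where
\[
(c_n)_j=\nu_j^{n-1}\sinh\theta_j\quad(n\text{ even}),\qquad (c_n)_j=\nu_j^{n-1}\cosh\theta_j\quad(n\text{ odd}).
\]
We have $2/(\eta_p+\eta_q)=(1-\nu_p^2)(1-\nu_q^2)/(1-\nu_p^2\nu_q^2)$. With $L=\operatorname{diag}(1-\nu_j^2)$, summing geometric series gives $K=L\mathcal C\mathcal C^\dagger L$ and $F\pm G=L\sum_n(\pm1)^nc_n$. Equation~\eqref{Q} becomes
\begin{equation}\label{proj}
u=(-1)^k\Big[1-2\sum_{m,n\ge0}(-1)^m\,c_m^\dagger(\mathcal C\mathcal C^\dagger)^{-1}c_n\Big].
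\end{equation}
This expression is unchanged by invertible row operations on $\mathcal C$.

We use the following observation twice. Suppose that, after row operations, $c_n=\delta^n\hat c_n$. Suppose that the $\hat c_n$ depend smoothly on a small $\delta$ and on further parameters near a compact set, with each derivative growing at most geometrically in $n$. Suppose finally that $\hat{\mathcal C}=[\hat c_0,\dots,\hat c_{k-1}]$ is invertible there. Then $\mathcal C$ reduces to $[\,I\ B\,]$, with $B_{mn}=\delta^{n-m}(\hat{\mathcal C}^{-1}\hat c_n)_m$ for $0\le m<k\le n$. Only the entry $B_{k-1,k}=\delta f_1$ is of first order in $\delta$. Equation~\eqref{proj} therefore gives
\begin{equation}\label{exp}
u=1+4i\delta\im f_1+\delta^2f_2 .
\end{equation}
Here $f_1$ and $f_2$ are smooth through $\delta=0$, and $f_1$ is real whenever the $\hat c_n$ are real.

Let $R=|x+it|$. We treat three regions, with $R_0$ large and $c_*$ small as required in the second.

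{\it (i) $R\le R_0$.} Each entry of $\mathcal C$ is analytic in $\nu_j^2$, so we take divided differences of the rows in this variable. At $\nu=0$ the columns $c_1,c_3,\dots,c_{2k-1}$ form a unit triangular matrix, so $\mathcal C$ has full rank. Hence $u$ is smooth in $(x,t,\nu_1^2,\dots,\nu_k^2)$ near $\nu=0$, where it equals $\psi_k$. This gives $u-\psi_k=O(\omega^2)$.

{\it (ii) $R_0\le R\le c_*/\omega$.} Put $\delta=1/R$, $X+iS=\delta(x+it)$ and $\nu_j=\delta\hat\nu_j$. Then $|X+iS|=1$ and
\[
\theta_j=\frac{2\hat\nu_j}{1-\delta^2\hat\nu_j^2}\Big(X+iS\,\frac{1+\delta^2\hat\nu_j^2}{1-\delta^2\hat\nu_j^2}\Big).
\]
Multiply $\mathcal C$ by $\delta$ and take divided differences in $\hat\nu_j^2$. At $\delta=0$ and $\hat\nu=0$, the determinant of $\hat{\mathcal C}$ is the Wronskian of $Z,Z^3/3!,\dots,Z^{2k-1}/(2k-1)!$ at $Z=2(X+iS)$. This is a nonzero multiple of $Z^{k(k+1)/2}$.

Thus~\eqref{exp} holds for large $R_0$ and small $c_*$, with the $\hat\nu_j^2$ among the parameters. Setting $\hat\nu=0$ gives $\psi_k$, and $\im f_1$ vanishes at $S=0$. Consequently
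\[
|u-\psi_k|\le C\hat\nu_k^2\,(\delta|S|+\delta^2)=C\nu_k^2\,(|t|+1).
\]
The same expansion at $\hat\nu=0$ shows that
\begin{equation}\label{far}
|\psi_k-1|\le C(1+|t|)/R^2\qquad\text{for all }R\ge R_0 .
\end{equation}

{\it (iii) $R\ge c_*/\omega$.} Put $\delta=\omega/4$ and $\hat\nu_j=\nu_j/\delta=j+O(\omega^2)$. Multiplying row $j$ by $2\nu_je^{-\theta_j}$ gives
\[
(\hat c_n)_j=\hat\nu_j^{\,n}\big(1-(-1)^nE_j\big),
\]
and we regard $\hat\nu_j$ and $E_j=e^{-2\theta_j}$ as independent parameters. Uniformly in $x\ge0$, we have $E_j=\xi^j+O(\omega^2)$ with $\xi=e^{-\omega(x+it)}$. Since $\omega R\ge c_*$ and $|\omega t|\le\pi$, the point $\xi$ stays in a compact subset of the closed unit disk that excludes $1$.

By~\eqref{wr}, at $\hat\nu_j=j$ and $E_j=\xi^j$ the determinant of $\hat{\mathcal C}$ is a nonzero multiple of $(1-\xi)^{k(k+1)/2}$. So~\eqref{exp} holds for small $\omega$. Since $\im E_j=O(\omega|t|)$, we get $\im f_1=O(\omega|t|)$, and thus $|u-1|\le C\omega^2(1+|t|)$. Together with~\eqref{far}, this completes the proof of (c).

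\section{Estimates Uniform in the Order}\label{C}

We prove (d) with the Riemann-Hilbert construction of~\cite{robust,blm,farfield}. Write $\lambda=i\eta$ and $\rho=\sqrt{\lambda^2+1}\sim\lambda$. For $|\lambda|>\eta_k$, the matrix
\[
Y(\lambda;x,t)=(\det D)^{-1/2}\,D\,e^{-\frac i2\arctan(1/\lambda)\sigma_x}\,e^{-i\rho(x+\lambda t)\sigma_z}
\]
is analytic and solves the Lax pair with potential $Q$. At the origin all $\Pi_j$ equal $(I+\sigma_x)/2$. Hence
\[
Y(\lambda;0,0)=e^{-i\Theta\sigma_x},\qquad \Theta=\sum_{j=0}^km_j\arctan(\eta_j/\lambda),
\]
where $\eta_0=1$, $m_0=\frac12$, and $m_j=1$ for $j\ge1$. The product $Ye^{i\Theta\sigma_x}$ is the fundamental solution normalized at the origin, so it extends to an entire function of $\lambda$.

Put $\lambda=P\Lambda$, $X=Px$, $S=P^2t$ and $\vartheta=\Lambda X+\Lambda^2S$. Define
\[
M=e^{it\sigma_z/2}\,Y\,e^{i\vartheta\sigma_z}\quad(|\Lambda|>1),\qquad
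M=e^{it\sigma_z/2}\,Y\,e^{i\Theta\sigma_x}e^{i\vartheta\sigma_z}\quad(|\Lambda|<1).
\]
Then $M\to I$ at infinity, and
\begin{equation}\label{rhp}
M_{\rm out}=M_{\rm in}J,\qquad J=e^{-i\vartheta\sigma_z}e^{-i\Theta\sigma_x}e^{i\vartheta\sigma_z},\qquad
2i\lim_{\Lambda\to\infty}\Lambda M_{12}=\frac{(-1)^ke^{it}u}{P}.
\end{equation}
The numbers $z_j=\eta_j/P$ lie in $[0,\frac12]$ and satisfy $\sum_jm_jz_j=\frac12$. Therefore
\[
\Theta=\tfrac12\int z^{-1}\arctan(z/\Lambda)\,dp(z)
\]
for a probability measure $p$ on $[0,\frac12]$.

Now let $p$ be any such measure, and let $|X|,|S|\le\ell$. The corresponding jumps form a compact set in the supremum norm on the unit circle. Each has $\det J=1$, so the associated singular integral equation is Fredholm of index zero~\cite{zhou}. Each also has $J(\Lambda)J(\Lambda^*)^\dagger=I$. For a solution that vanishes at infinity, $M(\Lambda)M(\Lambda^*)^\dagger$ is then entire and decaying, hence zero. Taking $\Lambda$ real shows that $M\equiv0$. All these problems are thus uniquely solvable, and by compactness the inverse operators are uniformly bounded. It follows that the limit in~\eqref{rhp} is Lipschitz in $\Theta$, with a constant depending only on $\ell$.

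Letting all $\eta_j\to1$ and then rescaling by $s$ shows that $se^{is^2t}\psi_k(sx,s^2t)$ takes the place of $e^{it}u$ in~\eqref{rhp} when $\Theta$ is replaced by
\[
\Theta_k=(k+\tfrac12)\arctan\frac{1}{(2k+1)\Lambda}.
\]
Letting $k\to\infty$ identifies $\psi_\infty(X,S)$ as the limit in~\eqref{rhp} for $\Theta_\infty=1/(2\Lambda)$. It remains to compare the three phases.

The ratio $\eta_j/j$ decreases in $j$, so $P\ge k\eta_k$ and $z_k\le1/k$. The mean of the $z_j$ with weights $m_j$ is exactly $1/(2k+1)$, so the first-order Taylor terms about this value cancel. On the unit circle, $|\partial_z^2\arctan(z/\Lambda)|\le4z$ for $0\le z\le\frac12$. Hence
\[
|\Theta-\Theta_k|\le(2k+1)\,z_k(z_k-z_0)^2\le\frac{3}{k^2}\Big(1-\frac1{\eta_k}\Big)^2,\qquad
|\Theta-\Theta_\infty|\le\sum_jm_jz_j^3\le\frac1{2k^2}.
\]
Finally, $1-1/\eta_k\le\min\{1,\kappa_k^2\}$ and $\kappa_k\le k\omega/2$. This proves~\eqref{core} and~\eqref{inf}.

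\section{Robustness under Confinement and Losses}\label{D}

Here we prove Theorem~\ref{t2}. The parameters $k$, $\omega$ and $g$ are fixed. The functional~\eqref{Ed} has a nonnegative minimizer because the trap is confining. It is unique because the functional is strictly convex in the density.

{\it The trapped ground state for $d=1$.} Write $\Phi_1=\varphi A$. Let $\varrho=1-\Omega^2x^2/(2g\varphi^2)$, with positive and negative parts $\varrho_\pm$. The calculation behind~\eqref{split} shows that, up to a constant,
\[
\mathcal E_1[\varphi A]=\int\Big[\tfrac12\varphi^2A'^2+\tfrac g2\varphi^4\big((A^2-\varrho_+)^2+2\varrho_-A^2\big)\Big]dx .
\]
Truncation shows that the minimizer has $0\le A\le1$. The support of $\varrho_+$ has length $O(1/\Omega)$, and $\varrho'=O(\Omega)$ on it. For the trial function $\varrho_+/\sqrt{\varrho_++a}$, the integral is therefore at most $C(\Omega/a+a^2/\Omega)$. Choosing $a=\Omega^{2/3}$ yields
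\[
\|A'\|_2+\|A^2-\varrho_+\|_2\le C\Omega^{1/6},\qquad \|\Phi_1\|_2\le C\Omega^{-1/2}.
\]

Let $\mathcal H=1-\frac12\partial_x^2+\frac12\Omega^2x^2$, so that $\mathcal H\Phi_1=(1+g-V-g\Phi_1^2)\Phi_1$. The norm $\|\mathcal H^nf\|_2$ is equivalent to $\|f\|_{H^{2n}}+\|(\Omega x)^{2n}f\|_2$, uniformly for $\Omega\le1$. Since $\Phi_1$ is uniformly bounded, the inequality $\|f^3\|_{H^m}\le C\|f\|_\infty^2\|f\|_{H^m}$ gives $\|\mathcal H^{n+1}\Phi_1\|_2\le C_n\|\mathcal H^n\Phi_1\|_2$. Thus $\|A\|_{H^m}\le C_m\Omega^{-1/2}$ for every $m$. By interpolation,
\[
\|A'\|_{H^3}\le\|A'\|_2^{7/8}\|A'\|_{H^{24}}^{1/8}\le C\Omega^{1/12}.
\]
These bounds also show that $A\to1$ locally uniformly as $\Omega\to0$.

{\it The dynamics for $d=1$.} Let $\psi^\Omega$ solve Equation~\eqref{nls} with data $\Phi_1$. Put $b=Ae^{iA^2t}$ and $w=u(x,t-T)\,b$. Then $w=\Phi_1$ at $t=0$, and
\[
i\partial_tw+\tfrac12\partial_x^2w+|w|^2w=(A^2-1)(|u|^2-1)ub+u_xb_x+\tfrac12ub_{xx}.
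\]
By the bounds above and the exponential decay of $u-1$, the right side tends to zero in $H^2$, uniformly on $[0,2T]$. Moreover, $w$ and its first two $x$-derivatives are bounded independently of $\Omega$. Duhamel's formula for $N(t)=\|\psi^\Omega-w\|_{H^2}$ gives
\[
N(t)\le o(1)+C\int_0^t(N+N^3)\,dt' .
\]
Gronwall's inequality implies that $N\to0$ uniformly on $[0,2T]$. Hence $\psi^\Omega\to e^{it}u(x,t-T)$ uniformly for $|x|\le\ell$ and $0\le t\le2T$. We now fix $\Omega$ so that this error is below $\epsilon/2$. Both $\Phi_1$ and $\psi^\Omega(\cdot,t)$ are Schwartz functions.

{\it The ground state for $d=2,3$.} We use a dimension reduction of the kind developed in~\cite{bmsw}. Let
\[
\Sigma=\{f\in H^2(\mathbb R^d):(x^2+|\mathbf y|^2)f\in L^2\},
\]
with norm $\|(\mathcal H+h)f\|_2$. For $d\le3$ this space is an algebra and embeds in $L^\infty$.

For $\Omega_\perp\ge1$, the functional $\mathcal E_d$ is bounded below by its coercive version with $\Omega_\perp=1$. Also $\mathcal E_d[\Phi_d]\le\mathcal E_d[\Phi_1\phi_\perp]=\mathcal E_1[\Phi_1]$. So $\Phi_d$ is bounded in $H^1\subset L^6$, uniformly in $\Omega_\perp$. In the equation
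\[
(\mathcal H+\Omega_\perp h)\Phi_d=(1+g-V-g\alpha^{-1}\Phi_d^2)\Phi_d ,
\]
the right side is then bounded in $L^2$. The operators $\mathcal H$ and $h$ are nonnegative and commute, so $\Phi_d$ is bounded in $\Sigma$. The right side is therefore bounded in $\Sigma$ as well.

On the orthogonal complement of $\phi_\perp$ we have $h\ge1$, so that component of $\Phi_d$ is $O(1/\Omega_\perp)$ in $\Sigma$. The remaining component $f(x)\phi_\perp$ has $\|\mathcal H^2f\|_2$ bounded, and is thus precompact in $\Sigma$. Any limit as $\Omega_\perp\to\infty$ satisfies $f\ge0$ and $\mathcal E_1[f]\le\mathcal E_1[\Phi_1]$. By uniqueness, $\Phi_d\to\Phi_1\phi_\perp$ in $\Sigma$.

{\it The full dynamics.} By the definition of $\alpha$, the function $\alpha^{-1}\phi_\perp^3-\phi_\perp$ is orthogonal to $\phi_\perp$. We may therefore define
\[
\tilde w=\psi^\Omega\phi_\perp+\Omega_\perp^{-1}|\psi^\Omega|^2\psi^\Omega\;h^{-1}\big(\alpha^{-1}\phi_\perp^3-\phi_\perp\big),
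\]
omitting the second term when $d=1$. On substitution into Equation~\eqref{gpe}, the terms of order one cancel. The residual is $O(\Omega_\perp^{-1}+K_3)$ in $\Sigma$.

The linear propagator $e^{it\partial_x^2/2}e^{-it\Omega_\perp h}$ is bounded on $\Sigma$ for $|t|\le2T$, uniformly in $\Omega_\perp$, because its second factor is an isometry. As long as $\|\Psi-\tilde w\|_\Sigma\le1$, Duhamel's formula and Gronwall's inequality give
\[
\|\Psi-\tilde w\|_\Sigma\le C\big(\|\Psi|_{t=0}-\Phi_1\phi_\perp\|_\Sigma+\Omega_\perp^{-1}+K_3\big).
\]
The right side tends to zero as $\Omega_\perp\to\infty$ and $K_3\to0$. By continuity the bound holds on all of $[0,2T]$, which excludes collapse. The embedding $\Sigma\subset L^\infty$ and the bound $\phi_\perp\le1$ now give the first assertion of Theorem~\ref{t2}. The second follows from~\eqref{global}. The last estimate also shows that both assertions survive sufficiently small perturbations of the initial state in $\Sigma$.

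\end{document}
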